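# When is the MLE over $\ell_p$ balls optimal? Exact risk and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator (MLE) of a Gaussian mean in the unit $\ell_p$ ball of $\mathbb R^d$, at noise level $\sigma$. We find the order of its worst-case risk for all $1\le p\le2$, with universal constants, closing a gap left by Aolaritei, Jordan, Pathak and Ulichney. In the sparse regime we find the exact asymptotic risk, uniformly over $0<p<2$. There the MLE attains the minimax constant precisely when $p\to1$ and $\limsup\,(p-1)\log(d\sigma^p)\le 1/2$. Finally, we identify all sequences of indices $p\in(0,\infty]$ and noise levels along which the MLE is asymptotically minimax as $d\to\infty$.

## 1. Introduction

Let $B_p$ be the unit $\ell_p$ ball in $\mathbb R^d$, and observe
$$Y=\theta+\sigma\xi,\qquad \theta\in B_p,\qquad \xi\sim N(0,I_d).$$
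The MLE $\hat\theta=\Pi(Y)$ is the Euclidean projection of $Y$ onto $B_p$, which is almost surely unique. Its worst-case risk, the minimax risk and their ratio are
$$\mathcal R=\sup_{\theta\in B_p}\mathbb E\|\hat\theta-\theta\|_2^2,\qquad \mathcal M=\inf_{\tilde\theta}\sup_{\theta\in B_p}\mathbb E\|\tilde\theta-\theta\|_2^2,\qquad \mathfrak C=\mathcal R/\mathcal M .$$

### 1.1 Optimality up to constants

Write $q=p/(p-1)$. Aolaritei, Jordan, Pathak and Ulichney [1] showed that $\mathfrak C\asymp1$ if $p\ge2$, if $p\le1+1/(1+\log d)$, or if $\sigma\notin(d^{-1/p},(1+\log d)^{-1/2})$. For the remaining parameters they obtained
$$\min\{1,\sigma d^{1/q}\}\lesssim\mathcal R\lesssim\min\{1,\sigma\sqrt q\,d^{1/q}\}.\tag{1}$$
This proves suboptimality for fixed $p\in(1,2)$ at moderate noise. However, the two sides of (1) can differ by a factor of order $\sqrt{\log d}$, so they do not locate the transition. Nor can bounds up to constants show whether the MLE attains the exact minimax asymptotics of Donoho and Johnstone [4].

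### 1.2 Overview of the results

The transition is governed by
$$L=\log(d\sigma^p),$$
which can be much smaller than $\log d$. Theorem 1 replaces (1) by matching bounds and decides rate-optimality in every remaining case. Theorem 2 gives the exact asymptotic risk in the sparse regime, including for nonconvex balls, and exhibits a sharp threshold at $p=1+1/(2L)$. Theorem 3 gives a necessary and sufficient condition for $\mathfrak C\to1$, with no restriction on $p\in(0,\infty]$ or $\sigma$.

### 1.3 Organization and notation

Section 2 states the results, Section 3 discusses them, and Section 4 proves them. Auxiliary lemmas are proved in the appendix.

Limits are taken as $d\to\infty$, and both $p$ and $\sigma$ may depend on $d$. We write $f\sim g$ when $f/g\to1$. Constants in $\lesssim$ and $\asymp$ are universal, except in arguments along a given sequence, where they may depend on that sequence. The variable $Z$ is standard normal with density $\phi$. For a random variable, $\|\cdot\|_r$ is the $L^r$ norm.

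For $p\le 2$ and $L>0$, define $t,u,k,\nu$ by
$$\mathbb P(|Z|>t)=e^{-L},\qquad u=\sigma t,\qquad k=u^{-p},\qquad \nu=\sigma^{-p}=de^{-L}.$$
Thus $u$ is a detection threshold, and $k$ spikes of height $u$ exhaust the constraint. We have $t\le\sqrt{2L}$, and $t\sim\sqrt{2L}$ as $L\to\infty$. Finally, set
$$G_p(u)=\sup_{\|\theta\|_p\le1}\sum_i\min(\theta_i^2,u^2)=u^2\big(\lfloor k\rfloor+(k-\lfloor k\rfloor)^{2/p}\big),$$
where the supremum is over finitely supported sequences.

## 2. Main results

### 2.1 The worst-case risk of the MLE

**Theorem 1 (Order of the risk).** *For all $1\le p\le2$, $d\ge1$ and $\sigma\ge d^{-1/p}$,*
$$\mathcal R\asymp\min\Big\{1,\ \sigma d^{1/q}\sqrt{\min(q,1+L)}\Big\}.$$
*Consequently,*
$$1+\log\mathfrak C\asymp1+\min\Big\{(p-1)L,\ (2-p)\log_+\frac1{\sigma^2(1+L)}\Big\}.$$

All other triples $(p,d,\sigma)$ have $\mathfrak C\asymp1$ by [1].

To describe the constants, let $1\le p<2$ and $w>0$. Define
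$$T_w\theta=\operatorname*{arg\,min}_{\|x\|_p\le1}\Big\{\tfrac12\|x-\theta\|_2^2-w(1-\|x\|_p^p)^{1/p}\Big\},\qquad F_p(w)=\sup_{\|\theta\|_p\le1}\|\theta-T_w\theta\|_2^2 .$$
The supremum is again over finitely supported sequences, so $F_p$ depends on neither $d$ nor $\sigma$. Put
$$W=\sigma d^{1/q}\,\big\|\min(|Z|,t)\big\|_q,\qquad c_p=\sup_{0<s<1}\frac{s^{p-1}(1-s)}{(1-s^p)^{1/q}} .$$

**Theorem 2 (Exact constants).** *Let $0<p<2$, $L\to\infty$ and $(\sigma^2L)^{\min(p,2-p)}\to0$. Then $\mathcal M\sim(2\sigma^2L)^{1-p/2}$, and the following hold.*

*(i) If $p<1$, then*
$$\mathfrak C=1+\Big(\frac{2-2p}{2-p}\Big)^{2-p}+o(1).$$

*(ii) If $p\ge1$, then $\mathcal R\sim F_p(W)$. In particular, $\mathcal R\sim c_pW$ if $W\to0$, and $\mathcal R\to1$ if $W\to\infty$. Moreover,*
$$W\sim\begin{cases}\sigma d^{1/q}\|Z\|_q,&q\le2L,\\ \sigma^{2-p}\sqrt{2L},&q\ge2L.\end{cases}$$

*(iii) If $p\ge1$ and $(p-1)L\to a\in[0,\infty]$, then*
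$$\mathfrak C\to\gamma(a):=\begin{cases}1,&a\le1/2,\\ e^{a-1/2}/\sqrt{2a},&1/2<a<\infty,\\ \infty,&a=\infty.\end{cases}$$

For fixed $p$, the hypotheses say that $d\sigma^p\to\infty$ and $\sigma^2\log d\to0$, as in [1, Theorem 2].

Part (iii) qualifies the informal picture in [1] of a transition at $p=1+\Theta(1/\log d)$. Take $L=\sqrt{\log d}$ and $p=1+1/(2L)$. Then $(p-1)\log d\to\infty$ and $\mathcal M\ll\min(1,\sigma^2d)$, yet $\mathfrak C\to1$. The formal theorems of [1] do not cover this sequence.

**Theorem 3 (Asymptotic minimaxity).** *Let $p\in(0,\infty]$ and $\sigma>0$ depend arbitrarily on $d$. Then $\mathfrak C\to1$ if and only if every subsequence has a further subsequence along which one of the following holds.*

*(a) $\liminf p\ge1$ and $\sigma d^{1/p}\to0$.*

*(b) $p\to1$, $L\to\infty$, $\limsup\,(p-1)L\le\frac12$, and $\sigma\sqrt{\log d}\,\big((1-p)_++\frac1{\log d}\big)\to0$.*

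*(c) $\liminf\,(p-1)\log d\ge\frac12$, $(2-p)\log d\to\infty$, and $\liminf\,(2\sigma^2\log d)^{2-p}\ge1$.*

For a fixed index, the conditions read as follows.

| Index | Noise levels at which $\mathfrak C\to1$ |
|---|---|
| $0<p<1$ | none |
| $p=1$ | $\sigma\ll1/d$, or $1/d\ll\sigma\ll\sqrt{\log d}$ |
| $1<p<2$ | $\sigma\ll d^{-1/p}$, or $2\sigma^2\log d\ge1-o(1)$ |
| $2\le p\le\infty$ | $\sigma\ll d^{-1/p}$ |

### 2.2 A closer look at the error of the MLE

In the convex case, the MLE is close to a deterministic shrinkage of the signal.

**Proposition 1.** *For $1\le p<2$, $\sigma>d^{-1/p}$ and every $\theta\in B_p$,*
$$\mathbb E\|\hat\theta-T_W\theta\|_2^2\le40\,\sigma^{2-p}.$$
*Consequently, $|\sqrt{\mathcal R}-\sqrt{F_p(W)}|\le8\sigma^{1-p/2}$.*

The idea is that fitting the signal by $x$ leaves an $\ell_p$ ball of radius $(1-\|x\|_p^p)^{1/p}$ for the noise coordinates. Once the noise is clipped at $u$, each unit of that radius improves the fit by about $W$.

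**Proposition 2.** *Let $0<p<1$, $L\to\infty$ and $\kappa=(2-2p)/(2-p)$. Suppose that $k\to\infty$, or that $p\to1$ and $\liminf k>0$. Then $\mathcal R\sim(1+\kappa^{2-p})G_p(u)$.*

When $k\to\infty$, a hardest signal has about $k$ spikes just below $u$. The MLE misses them, which costs $u^{2-p}$. It also fills the constraint with false spikes of height about $\kappa u$, which costs a further $(\kappa u)^{2-p}$.

## 3. Discussion

### 3.1 General radii and $n$ observations

For $n$ samples from $N(\theta,\tau^2I_d)$ with $\|\theta\|_p\le r$, all results apply with $\sigma=\tau/(r\sqrt n)$ and with risks multiplied by $r^2$. For example, if $r=\tau=1$, $d=n$ and $p=1+c/\log n$ with $c\geq 0$, then $\mathfrak C\to\gamma(c/2)$. This limit equals one exactly when $c\le1$.

Outside the regime of Theorem 2, we decide whether $\mathfrak C\to1$ but do not always compute its limit. We do not treat $p=0$.

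### 3.2 Connections with prior work

**Least squares over $\ell_p$ balls.** Prasadan and Neykov [11] proved suboptimality for fixed $p\in(1,2)$ at a particular noise level. Our use of flat sparse signals and of the Lagrange multiplier follows [1].

Chatterjee [3] characterized the error of convex least squares through localized Gaussian widths. The closest recent result is that of Shang [12], who replaces the random multiplier by an implicitly defined deterministic one. For $1\le p<\infty$, this gives the risk at each signal in a nondegenerate regime, up to constants depending on $p$. Our thresholds require exact constants and uniformity in $p$.

Kur, Putterman and Rakhlin [7] bound the variance of convex least squares by a multiple of the minimax risk. For $B_p$, Proposition 1 improves this bound to $40\sigma^{2-p}$.

**Minimax constants.** For fixed $p$, Lemma 3 below is due to Donoho and Johnstone [4] and Zhang [13]; see also [6]. We include the standard argument to verify uniformity in $p$. The reduction to scalar priors in Section 4.3.2 also comes from [4].

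**Other ingredients.** Related estimates of Gaussian widths appear in [5], and a transition of $\|\xi\|_q$ near $q=2\log d$ is studied in [9]. The jump $\kappa$ of scalar $\ell_p$ thresholding is well known; see [14]. The approximate convexity in Section 4.3.1 is a form of Michael's paraconvexity [10].

## 4. Proofs

The map $T_w$ is the proximal map of a convex function, so $T_w$ and $I-T_w$ are nonexpansive. If $x=T_{w'}\theta$, the optimality condition gives $x=T_w(x+\frac w{w'}(\theta-x))$. Hence
$$\|T_w\theta-T_{w'}\theta\|_2\le|1-w/w'|\,\|\theta-T_{w'}\theta\|_2.\tag{2}$$
We also use the identity $\sigma d^{1/q}=\sigma^{2-p}e^{L/q}$ and the bound
$$\mathbb E(|Z|-t)_+^2\le2t^{-2}e^{-L},\tag{3}$$
which follows from $\mathbb P(|Z|>t+h)\le e^{-th}\,\mathbb P(|Z|>t)$.

### 4.1 Proof of Theorem 1

**Lemma 1.** *For $1\le p<2$ and $w>0$, we have $\frac14\le c_p\le1$ and*
$$\max\Big\{c_pw(1-256w),\Big(\frac w{1+w}\Big)^2\Big\}\le F_p(w)\le\min\{1,c_pw\}.$$
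*Thus $F_p(w)\asymp\min(1,w)$. If $p\to1$, then $c_p\to1$. If also $w\to w_0\in(0,\infty)$, then $F_p(w)\to G_1(w_0)$.*

**Lemma 2.** *Let $\bar q=\min(q,2L)$. We have $W\ge t\sigma^{2-p}$. As $L\to\infty$, uniformly in $p\in[1,2)$,*
$$W\sim\sigma^{2-p}e^{L/\bar q}\|Z\|_{\bar q}.$$
*If also $(p-1)L\to a\in[0,\infty]$, then $W/u^{2-p}\to\gamma(a)$.*

Put $m=(\sigma^2(1+L))^{1-p/2}$. The known minimax rate is $\mathcal M\asymp\min(1,m)$, with universal constants [1, Theorem 3]. Also $\mathcal R\le\min(4,\sigma^2d)$.

Fix a large universal $L_0$ and a small universal $c_0>0$. If $L\le L_0$ or $\sigma^{2-p}\ge c_0$, these bounds show that both $\mathcal R$ and the claimed rate have order $\min(1,\sigma^{2-p})$. Otherwise, Lemmas 1 and 2 give
$$F_p(W)\gtrsim\min(1/c_0,t)\,\sigma^{2-p}.$$
The error in Proposition 1 is then at most $\frac12\sqrt{F_p(W)}$, so $\mathcal R\asymp\min(1,W)$. The first claim follows from Lemma 2 and $\|Z\|_r\asymp\sqrt r$.

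For the second claim, write the rate as $\min(1,m\Gamma)$, where
$$\Gamma=e^{L/q}(1+L)^{(p-1)/2}\min\{1,q/(1+L)\}^{1/2}.$$
With $a=(p-1)L$, we have $e^{a/2}(1+a)^{-1/2}\le\Gamma\le e^{3a/2}$. Therefore $\mathfrak C\asymp\min\{\max(1,1/m),\Gamma\}$. Take logarithms and use $\mathfrak C\ge1$. ∎

### 4.2 Proof of Theorem 2

**Lemma 3.** *If $0<p<2$ and $L\to\infty$, then $\mathcal M\sim G_p(u)$.*

The hypotheses give $k\to\infty$ and $u^{2-p}\to0$, so $\mathcal M\sim u^{2-p}$. Part (i) now follows from Proposition 2.

Since $W\ge t\sigma^{2-p}$, Proposition 1 and Lemma 1 give
$$\mathcal R\sim F_p(W)\quad\text{whenever }1\le p<2,\ L\to\infty,\ \sigma^{2-p}\to0.\tag{4}$$
Together with Lemmas 1 and 2 and $\|Z\|_r\sim\sqrt{r/e}$, this proves (ii).

In (iii), if $a<\infty$, then $p\to1$ and $W\to0$. Hence $\mathcal R\sim W\sim\gamma(a)u^{2-p}$. If $a=\infty$, then $\mathfrak C\asymp\min(1,W)/u^{2-p}\to\infty$. ∎

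### 4.3 Proof of Theorem 3

Let $y_1\ge y_2\ge\cdots$ be the ordered values of $|Y_i|$, and let $x_j$ be the corresponding values of $|\hat\theta_i|$. Projection preserves signs and order, so $x_j\le\min(y_j,j^{-1/p})$. Also $\|\hat\theta\|_p=1$ unless $\hat\theta=Y$. For $p<\infty$, there is a multiplier $\hat\lambda\ge0$ with
$$y_j=x_j+\hat\lambda x_j^{p-1}\quad\text{whenever }x_j>0.\tag{5}$$
For $p>1$ this holds for all $j$, and $\hat\lambda=\|Y-\hat\theta\|_q$.

Set
$$\eta=\frac1{\sigma d^{1/p}},\qquad b=\eta^{\min(p,1)},\qquad U=\sigma\sqrt{2\log d}.$$
By passing to subsequences, we may assume that all numerical sequences below converge in the extended reals and that each case distinction is independent of $d$. It suffices to show that $\mathfrak C\to1$ exactly when (a), (b) or (c) holds. Write $p_0,\eta_0,b_0,\alpha$ for the limits of $p,\eta,b,(p-1)\log d$.

Condition (c) implies $\log\sigma\ge-o(\log d)$, and hence $L\ge(1-o(1))\log d$. So (b) and (c) both require $b_0=0$ and $p<2$.

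In Sections 4.3.1 and 4.3.2 we divide all vectors by $\sigma$ and all risks by $\sigma^2$. The parameter set becomes $K=\sigma^{-1}B_p$, which contains $[-\eta,\eta]^d$. The minimax risk of this cube is $\gtrsim d\min(1,\eta^2)$, and it is $\sim d$ when $\eta\to\infty$ [6, Chapter 4].

#### 4.3.1 Low noise: $b_0=\infty$, or $p_0=0$ and $b_0\ge1$

**Suppose $p_0\ge1$.** Then (a) holds and $\mathcal M\sim d$. If $p\ge1$, nonexpansiveness gives $\mathcal R\le d$.

If $p<1$, put $\varepsilon=\max_{0\le s\le1}(s-s^{1/p})$, which tends to zero. By the reverse Minkowski inequality, a weighted $p$-mean of $f,g\ge0$ is at least $\min(f,g)+\omega^{1/p}|f-g|$, where $\omega$ is the weight of the larger number. It is therefore within $\varepsilon|f-g|$ of the arithmetic mean. Applied coordinatewise, this shows that $z=(1-s)\hat\theta+s\theta$ lies within $\varepsilon\|\hat\theta-\theta\|_2\le2\varepsilon\|\xi\|_2$ of $K$. Hence
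$$\|Y-\hat\theta\|_2^2\le\|Y-z\|_2^2+8\varepsilon\|\xi\|_2^2.$$
Expanding gives $s(1-s)\|\hat\theta-\theta\|_2^2\le(s+8\varepsilon)\|\xi\|_2^2$. The choice $s=\sqrt\varepsilon$ proves $\mathfrak C\to1$.

**Suppose $p_0<1$.** None of (a)–(c) holds. We show that $\liminf\mathcal R/d>1$, which suffices because $\mathcal M\le d$. Interpret $|x|^0$ as $\mathbf 1\{x\ne0\}$.

**Lemma 4.** *For each $p_0\in[0,1)$, there are $\lambda>0$ and a two-valued variable $\Theta$, independent of $Z$, with the following property. If $\psi(y)$ minimizes $\frac12(x-y)^2+\lambda|x|^{p_0}$ and $X=\psi(\Theta+Z)$, then*
$$\mathbb E|X|^{p_0}>\mathbb E|\Theta|^{p_0},\qquad\mathbb E(X-\Theta)^2>1.$$

Let $D_y(x)$ be the excess of $\frac12(x-y)^2+\lambda|x|^p$ over its minimum. Minimizers are monotone in $y$, so $\psi(y)$ is unique for almost every $y$. The penalties converge pointwise, and $\liminf|z_d|^p\ge|z|^{p_0}$ whenever $z_d\to z$. Thus, for almost every $y$,
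$$D_y(z_d)\to0\quad\Longrightarrow\quad z_d\to\psi(y)\ \text{ and }\ |z_d|^p\to|\psi(y)|^{p_0}.\tag{6}$$

Give $\theta_2,\dots,\theta_d$ the two values of $\Theta$ in asymptotically correct proportions, and let $X_i$ minimize $D_{Y_i}$. Define $\theta_1$ by
$$\theta_1^p=\sigma^{-p}-\sum_{i\ge2}\mathbb E|X_i|^p-d^{2/3}.$$
By (6), the sum is $(\mathbb E|X|^{p_0}+o(1))d$. The right side is eventually positive, since $\sigma^{-p}=bd$ and $b_0>\mathbb E|X|^{p_0}$. Lemma 4 then gives $\theta\in K$.

By Chebyshev's inequality, with probability tending to one the vector $(\theta_1,X_2,\dots,X_d)$ satisfies the constraint $\|\cdot\|_p^p\le\sigma^{-p}$ with slack at most $2d^{2/3}$. Comparing the MLE with this vector gives
$$\sum_iD_{Y_i}(\hat\theta_i)\le D_{Y_1}(\theta_1)+2\lambda d^{2/3}.$$
Subadditivity of $|\cdot|^p$ gives $D_{Y_1}(\theta_1)=O_P(1)$. For a uniform random index $J$, the law of $(\theta_J,Y_J)$ converges in total variation to that of $(\Theta,\Theta+Z)$. By (6), $\hat\theta_J-\psi(Y_J)\to0$ in probability. Fatou's lemma yields $\liminf\mathcal R/d\ge\mathbb E(X-\Theta)^2>1$.

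#### 4.3.2 Intermediate noise: the other cases with $b_0>0$

None of (a)–(c) holds. We assume $\mathfrak C\to1$ and derive a contradiction.

For a finite measure $Q$, write $f=Q*\phi$ and $I(Q)=\int f'^2/f$. When $\Theta\sim Q$, the posterior mean given $\Theta+Z=y$ is $\delta_Q(y)=y+f'(y)/f(y)$. Its Bayes risk is $1-I(Q)$ [6, Chapter 4].

**A limiting prior.** We claim that there is a symmetric, nondegenerate law $Q$ with
$$\limsup\mathcal M/d\le1-I(Q),\tag{7}$$
such that $\|\Theta\|_{p_0}\le\eta_0$ if $p_0>0$, and $\mathbb P(\Theta\ne0)\le b_0$ if $p_0=0$.

By the minimax theorem, $K$ carries a least favorable prior invariant under signs and permutations. Its coordinate marginal $Q_d$ has $L^p$ norm at most $\eta$, and $\mathcal M/d\le1-I(Q_d)$. Pass to a vague limit $Q'$. Fatou's lemma gives $I(Q')\le\liminf I(Q_d)$.

If $p_0>0$, the marginals are tight and we take $Q=Q'$. It is nondegenerate because $\mathcal M\gtrsim d$.

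If $p_0=0$, Markov's inequality gives $Q'(\{0\})\ge1-b_0$. Since $I$ is subadditive, restoring any missing mass by a sufficiently wide Gaussian increases $I$ arbitrarily little. Among probability laws with mass at least $1-b_0\in(0,1)$ at zero, the minimum of $I$ is attained by a symmetric, nondegenerate law ([2]; see also [6]). We take this law as $Q$.

**The MLE approaches the Bayes rule.** Draw independent $\Theta_i\sim Q$ and Bernoulli variables $\beta_i$ of mean $1-1/H$. Set
$$\theta_i=(1-1/H)\,\beta_i\Theta_i\mathbf 1\{|\Theta_i|\le H\},$$
and call its law $Q^H$. For fixed $H$, the law of large numbers gives $\mathbb P(\theta\notin K)\to0$. Let $H\to\infty$ so slowly that $H^2\,\mathbb P(\theta\notin K)\to0$ and, if $p_0<\infty$, $H^{|p-p_0|}\le2$. Then
$$\mathcal R/d+o(1)\ge\mathbb E(\hat\theta_1-\theta_1)^2=1-I(Q^H)+\mathbb E\big(\hat\theta_1-\delta_{Q^H}(Y_1)\big)^2.$$
The functions $\delta_{Q^H}$ converge locally uniformly to $\delta=\delta_Q$. Also $I(Q^H)=\mathbb E(\mathbb E[\xi_1\mid Y_1])^2\to I(Q)$, by uniform integrability. By (7) and exchangeability, $\hat\theta_i-\delta(Y_i)\to0$ in probability for $i=1,2$.

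**The contradiction.** The function $\delta$ is odd and real-analytic. Its derivative is a posterior variance and is therefore positive. It is not the identity, because $f$ is not constant. Hence $\delta(y)\notin\{0,y\}$ for almost every $y$.

If $p_0=\infty$, then on the event $|\hat\theta_1|<|\hat\theta_2|$ we have
$$|Y_1|-|\hat\theta_1|\le|Y_2|\,|\hat\theta_1/\hat\theta_2|^{p-1}.$$
This follows from (5), or from clipping when $p=\infty$. In the limit it forces $\delta(y)=y$, which is impossible.

If $p_0<\infty$, apply (5) to these two coordinates and pass to the limit. This gives $y-\delta(y)=\lambda\delta(y)^{p_0-1}$ for all $y>0$, with a constant $\lambda>0$. Letting $y\downarrow0$ shows that $p_0\ge2$.

Finally, $\hat\theta\ne Y$ with probability tending to one, so $\mathbb E|\hat\theta_1|^p\to\eta_0^{p_0}$. The variables $|\hat\theta_1|^p\le|Y_1|^p$ are uniformly integrable by the choice of $H$. Thus
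$$\mathbb E|\delta(\Theta+Z)|^{p_0}=\eta_0^{p_0}\ge\mathbb E|\Theta|^{p_0},$$
contradicting the strict conditional Jensen inequality.

#### 4.3.3 High noise: $b_0=0$

We return to the original scale.

**Suppose $p\ge2$.** None of (a)–(c) holds. Put $r^2=d^{1-2/p}$, so that $\mathcal M\le r^2$. Draw $\theta$ uniformly from $\{\pm d^{-1/p}\}^d$. Its posterior mean has coordinates $d^{-1/p}\tanh(\eta Y_i/\sigma)$, so $\mathbb E\langle\hat\theta,\theta\rangle=o(r^2)$. Comparing the MLE with $d^{-1/p}\operatorname{sign}(Y)$ gives
$$\|\hat\theta\|_2\ge\frac{d^{-1/p}\|Y\|_1-r^2/2}{\|Y\|_2}=\big(\sqrt{2/\pi}+o_P(1)\big)r.$$
Hence $\liminf\mathfrak C\ge1+2/\pi$.

**Suppose $p<2$.** Then $L\to\infty$. Lemma 3 and the formula for $G_p$ show that $\mathcal M\asymp\min(1,u^{2-p})$, and that $\mathcal M\to1$ exactly when $\lim u^{2-p}\ge1$. If $\sigma\le1$, then $u\le U$, and $u\sim U$ under (c). If $\sigma>1$, both $u$ and $U$ diverge. Therefore
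$$\text{(c)}\iff\alpha\ge\tfrac12,\quad(2-p)\log d\to\infty,\quad\mathcal M\to1.\tag{8}$$

We need two further bounds. For $p>1$, let $v\in B_p$ maximize $\langle v,\xi\rangle$. Comparing $\Pi(\sigma\xi)$ with $v$ shows that $\|\Pi(\sigma\xi)\|_2\le\|v\|_2$. Since $I-\Pi$ is nonexpansive,
$$\sqrt{\mathcal R}\le1+(\mathbb E\|v\|_2^2)^{1/2}.\tag{9}$$
For $p<1$,
$$x_1\ge\min\Big\{1,\frac{1-p}{2-p}\,y_1\Big\}.\tag{10}$$
This is clear if $x_2=0$. Otherwise (5) gives $x_2/y_2\le x_1/y_1$. If (10) failed, the functions $s\mapsto y_js^{1/p}-s^{2/p}/2$ would be strictly convex near $s=x_j^p$ for $j=1,2$. A small transfer between $x_1^p$ and $x_2^p$ would then improve the fit.

**Case 1: $p\ge1$ and $\sigma^{2-p}\to0$.** Let $a=\lim(p-1)L$, and apply (4) and Lemmas 1–3.

- If $\mathcal M\to0$, then $\mathfrak C\to\gamma(a)$.
- If $\lim\mathcal M>0$ and $a=\infty$, then $\mathcal R\to1$.
- If $\lim\mathcal M>0$ and $a<\infty$, then $\mathfrak C\to G_1(\gamma(a)u_0)/G_1(u_0)$, where $u_0=\lim u\in(0,\infty]$.

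The function $G_1$ increases strictly on $(0,1]$ and equals one on $[1,\infty]$. So $\mathfrak C\to1$ exactly when $a\le\frac12$ or $\mathcal M\to1$. The first alternative is (b). When $a>\frac12$, the second is (c) by (8), because here $\alpha\ge a$ and $(2-p)\log d\to\infty$.

**Case 2: $p_0>1$ and $\sigma^{2-p}\gtrsim1$.** Here $q$ is bounded and $\sigma d^{1/q}\to\infty$. At $\theta=e_1$, equation (5) gives
$$|\hat\theta_1|^{p-1}\le|Y_1|/(\|Y\|_q-1)=o_P(1).$$
Vectors on the boundary of $B_p$ have squared Euclidean norm at least $d^{1-2/p}$. Thus $\mathcal R\ge1+d^{1-2/p}-o(1)$. Conversely, the law of large numbers gives
$$\|v\|_2^2=\sum_i|\xi_i|^{2q-2}\Big/\Big(\sum_i|\xi_i|^q\Big)^{2/p}=O_P(d^{1-2/p}).$$
By (9) and $\mathcal M\le1$, we have $\mathfrak C\to1$ exactly when $d^{1-2/p}\to0$ and $\mathcal M\to1$. This is (c).

**Case 3: $p_0<1$.** None of (a)–(c) holds. If $k\to\infty$, Proposition 2 gives $\lim\mathfrak C>1$.

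If $k$ is bounded, put $h=\min(1,u)=\max(1,k)^{-1/p}$. Then $h\le U$ and $\mathcal M\asymp h^2$. Let $\theta$ be $1-\varepsilon$ times a maximizer for $G_p(u)$. It has boundedly many nonzero entries, each at most $(1-\varepsilon)U$, so their ranks among the $|Y_i|$ diverge in probability. Since $x_j\le j^{-1/p}$, their estimates are $o_P(h)$.

By (10), with probability tending to one some zero entry has an estimate of size $\gtrsim h$. Hence
$$\mathcal R\ge(1-\varepsilon)^2G_p(u)+(c-o(1))h^2,$$
with $c>0$ independent of $\varepsilon$. Taking $\varepsilon$ small gives $\lim\mathfrak C>1$.

**Case 4: $p_0=1$, outside Case 1.** If $U$ is bounded, then $p<1$ and $u\le U$. Condition (b) holds, and Proposition 2 gives $\mathfrak C\to1$.

Now let $U\to\infty$, so that $\mathcal M\to1$. In this situation, (b) or (c) holds exactly when
$$\alpha\ge\tfrac12\qquad\text{or}\qquad U\big((1-p)_++1/\log d\big)\to0.\tag{11}$$
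Let $\zeta_1\ge\zeta_2\ge\cdots$ be the ordered $|\xi_i|$. We use the classical limits $\zeta_1/\sqrt{2\log d}\to1$ and
$$\big(\sqrt{2\log d}\,(\zeta_1-\zeta_j)\big)_{j\le m}\Rightarrow\big(\log(E_j/E_1)\big)_{j\le m},$$
where the $E_j$ are the arrival times of a unit-rate Poisson process [8].

*Sufficiency.* If $\alpha\ge\frac12$, then $q\le(2+o(1))\log d$. Since $\sum_jE_1/E_j=\infty$ almost surely,
$$\|v\|_\infty^{-p}=\sum_j(\zeta_j/\zeta_1)^q\to\infty$$
in probability. Then (9) and $\|v\|_2^2\le\|v\|_\infty^{2-p}$ give $\mathcal R\to1$.

Next assume the second condition in (11). Take any sequence $\theta\in B_p$ and fix $m$. Boundedly many coordinates have $|\theta_i|>\varepsilon$, and these have $|Y_i|=o_P(U)$. It follows that $y_1/U\to1$ and $y_1-y_m\le2\varepsilon+o_P(1)$ for each $\varepsilon>0$. Replacing $x_1,\dots,x_m$ by their $p$-mean $\bar x\le m^{-1/p}$ preserves feasibility, so
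$$\tfrac12x_1^2\le\tfrac12m^{1-2/p}+m(y_1-y_m)+y_1\Big(\sum_{j\le m}x_j-m\bar x\Big).$$
The last bracket is at most $(1/p-1)_+\log m$. Thus $x_1^2\le1/m+o_P(1)$ for every $m$. Hence $\|\hat\theta\|_2^2\le x_1^{2-p}\to0$ in probability, and $\mathcal R\to1$.

*Necessity.* Suppose (11) fails, and take $\theta=e_1$. The rank of $|Y_1|$ diverges, so $\mathcal R\ge1+\mathbb Ex_1^2-o(1)$. It suffices to bound $\mathbb Ex_1^2$ away from zero. If $(1-p)_+U\gtrsim1$, this follows from (10).

Otherwise $\sigma\gtrsim\sqrt{\log d}$ and $\alpha<\frac12$. Define $\tau$ by $\mathbb P(|Z|>\tau)=1/d$. Choose a constant $\beta>1$ such that $r=\beta\tau^2$ is eventually at most $q$ if $p>1$. Then
$$d\int_0^\tau(z/\tau)^r\phi(z)\,dz\le d\phi(\tau)\int_0^\infty e^{-(\beta-1)\tau h}\,dh=O(1).$$
For any fixed $A>0$, the following event has probability bounded below: exactly one $|\xi_i|$ with $i\ge2$ exceeds $\tau$, and it exceeds $\tau+A/\tau+1/\sigma$. Condition on this event and apply Markov's inequality. With probability bounded below,
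$$y_1-1\ge\sigma\tau(1+A/\tau^2),\qquad y_2\le\sigma\tau,\qquad\sum_{j\ge2}\Big(\frac{y_j}{\sigma\tau}\Big)^r\le C,$$
where $C$ does not depend on $A$.

If $p\le1$ and $x_2>0$, then (5) gives $y_2\ge y_1-1$, which is false. So $x_1=1$ when $p\le1$. If $p>1$, then $\hat\lambda\ge y_1-1$, and for large $A$,
$$1-x_1^p\le\sum_{j\ge2}(y_j/\hat\lambda)^q\le C(1+A/\tau^2)^{-r}\le\tfrac12.$$
This completes the proof of Theorem 3. ∎

### 4.4 Proof of Proposition 1

Put $\rho=\sigma^{1-p/2}$. If $\sigma\ge1$, the first claim is trivial. If $L\le2$, it follows from $\mathbb E\|\hat\theta-\theta\|_2^2\le\sigma^2d\le e^2\rho^2$ and $\|\theta-T_W\theta\|_2^2\le W\le2e\rho^2$. So assume $\sigma<1$ and $L>2$, which gives $t>\sqrt2$.

**Step 1: separating signal and noise.** This step is valid for all $0<p<2$. Let $S=\{i:|\theta_i|>\sigma\}$. Then $|S|\le\nu\le d/2$ and $\|\theta_{S^c}\|_2\le\rho$. For $i\notin S$, let $z_i$ be $\sigma\xi_i$ clipped to $[-u,u]$, and put $\tilde Y=(\theta_S,z)$. By (3),
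$$\mathbb E\|Y-\tilde Y\|_2^2\le\sigma^2|S|+\|\theta_{S^c}\|_2^2+\sigma^2de^{-L}\le3\rho^2.\tag{12}$$
The number $N$ of indices with $|z_i|=u$ is binomial with parameters $d-|S|$ and $e^{-L}$. In particular, $\mathbb E(N+1)^{-1}\le2/\nu$.

**Step 2: projecting $\tilde Y$.** Let $w=\|z\|_q$. Choose $v$ with $\|v\|_p=1$ and $\langle v,z\rangle=w$; when $p=1$, spread it equally over the largest entries of $|z|$. The $N$ clipped coordinates all attain $\|v\|_\infty$, so
$$\|v\|_2^2\le\|v\|_\infty^{2-p}\le\big(2/(N+1)\big)^{2/p-1}.$$
Jensen's inequality gives $\mathbb E\|v\|_2^2\le4\rho^2$.

Write $\Pi(\tilde Y)=(x',x'')$ according to $S$ and $S^c$. Let
$$g(x)=(1-\|x\|_p^p)^{1/p},\qquad H(x)=\tfrac12\|x-\theta_S\|_2^2-wg(x),\qquad x^*=T_w\theta_S.$$
Strong convexity of $H$, Hölder's inequality, and comparison with the feasible point $(x^*,g(x^*)v)$ give
$$\begin{aligned}H(x^*)+\tfrac12\|x'-x^*\|_2^2+\tfrac12\|x''\|_2^2&\le\tfrac12\|x'-\theta_S\|_2^2-\langle z,x''\rangle+\tfrac12\|x''\|_2^2\\&\le H(x^*)+\tfrac12\|v\|_2^2.\end{aligned}$$
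Therefore $\mathbb E\|\Pi(\tilde Y)-T_w\theta_S\|_2^2\le4\rho^2$.

**Step 3: replacing $w$ by $W$.** For $p>1$, put $X=(w/W)^q$. Then
$$\mathbb EX=1-|S|/d,\qquad\operatorname{Var}X\le(u/W)^q\le1/\nu=\sigma^p\le\rho^2.$$
Since $|w/W-1|\le|X-1|$, inequality (2) and Lemma 1 yield
$$\mathbb E\|T_w\theta_S-T_W\theta_S\|_2^2\le(\rho^2+e^{-2L})\min(1,W)\le2\rho^2.$$
Here we used $W\le\rho^2e^{L/2}\sqrt{2L}$. For $p=1$ the same bound holds, because $w\le W$, with equality unless $N=0$, and $\mathbb P(N=0)\le2/\nu$.

**Completing the proof.** By nonexpansiveness and the triangle inequality,
$$(\mathbb E\|\hat\theta-T_W\theta\|_2^2)^{1/2}\le(\sqrt3+2+\sqrt2+1)\rho\le\sqrt{40}\,\rho.$$
For the second claim, take any sequence $\theta$ in the definition of $F_p$ and delete its entries of size at most $\sigma$. At most $\nu\le d$ entries remain, and $(I-T_W)\theta$ moves by at most $\rho$. Restricting the supremum to $\mathbb R^d$ thus changes $\sqrt{F_p(W)}$ by at most $\rho$. ∎

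### 4.5 Proof of Proposition 2

Divide all vectors by $u$, so that the constraint becomes $\|x\|_p^p\le k$. Define
$$\mu=\max_{h>0}\big(h^{1-p}-\tfrac12h^{2-p}\big)=\frac{\kappa^{1-p}}{2-p}\in[\tfrac12,1].$$
Let $D_y(x)$ be the excess of $\frac12(x-y)^2+\mu|x|^p$ over its minimum.

**Lemma 5.** *For $h\ge0$ and $x,y\in\mathbb R$:*

1. *$D_1(h)\le\frac12(h-\kappa)^2$ and $|h-\kappa^{1-p/2}h^{p/2}|\le2\sqrt{D_1(h)}$.*
2. *If $|y|\le1$, then $D_y(0)=0$ and $D_y(x)\ge D_1(|x|)+(1-|y|)|x|$.*
3. *$|x-y|\le\min(|y|,1)+\sqrt{2D_y(x)}$.*

Use $S$, $\tilde Y$ and $N$ from Step 1 of Section 4.4. All estimates below are uniform in $\theta$. By (12), both $\|\theta_{S^c}\|_2^2$ and $\mathbb E\|Y-\tilde Y\|_2^2$ are at most $3kt^{p-2}=o(k)$. Either hypothesis gives $\nu=kt^p\to\infty$, so
$$\mathbb E(\nu-N)_+\le\nu e^{-L}+\sqrt\nu=o(\nu).$$

For feasible $x$, define
$$\Delta(x)=\sum_iD_{\tilde Y_i}(x_i)+\mu(k-\|x\|_p^p).$$
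Every term is nonnegative, and $\Delta(x)-\frac12\|x-\tilde Y\|_2^2$ does not depend on $x$. Apply Lemma 5(3) on $S$ and Lemma 5(1, 2) off $S$. This gives
$$\|x-\theta_S\|_2\le\Big(\sum_i\min(\theta_i^2,1)+\kappa^{2-p}k\Big)^{1/2}+2\sqrt{\Delta(x)}.\tag{13}$$
The first term is at most $\sqrt{2k}$.

**A comparison point.** On $S$, let $x^\circ_i$ minimize $D_{\theta_i}$, so that $|x_i^\circ|\le|\theta_i|$. Put $h=\max(\kappa,1/t)$. Set $x_i^\circ=h\operatorname{sign}(\tilde Y_i)$ on as many clipped coordinates as the constraint permits, and set the remaining entries to zero. Then
$$\Delta(x^\circ)\le\frac N{2t^2}+h^p+t^{-p}(\nu-N)_+.$$
Either hypothesis gives $h^p=o(k)$, so $\mathbb E\Delta(x^\circ)=o(k)$.

**Upper bound.** Write $e=\|Y-\tilde Y\|_2$. Optimality of the MLE gives
$$\Delta(\hat\theta)\le\Delta(x^\circ)+e\|\hat\theta-x^\circ\|_2.$$
Applying (13) to both points yields $\Delta(\hat\theta)\lesssim\Delta(x^\circ)+e\sqrt k+e^2$. Hence $\mathbb E\Delta(\hat\theta)=o(k)$. In the original scale, (13) now gives
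$$\mathcal R\le G_p(u)+(\kappa^{2-p}+o(1))\,ku^2.$$
This is the required bound, since $ku^2\asymp G_p(u)$, with $ku^2\sim G_p(u)$ when $k\to\infty$.

**Lower bound.** If $p\to1$, then $\kappa\to0$ and Lemma 3 suffices. If $k\to\infty$, let $\theta$ have $\lfloor k\rfloor$ entries equal to $1-\varepsilon$. Every entry of $\tilde Y$ then has size at most one. Lemma 5 gives
$$|\langle\hat\theta,\theta\rangle|\le\frac{\Delta(\hat\theta)}\varepsilon,\qquad\|\hat\theta\|_2\ge\kappa^{1-p/2}\big(k-2\Delta(\hat\theta)\big)_+^{1/2}-2\sqrt{\Delta(\hat\theta)}.$$
Thus $\mathbb E\|\hat\theta-\theta\|_2^2\ge((1-\varepsilon)^2+\kappa^{2-p}-o(1))k$. Let $\varepsilon\downarrow0$. ∎

## Appendix A. Deferred proofs

### A.1 Proof of Lemma 1

For $p=1$, the map $T_w$ acts on $B_1$ by soft thresholding. So $F_1=G_1$, and the bounds follow from the formula for $G_1$.

Let $p>1$, and write $h_p(s)$ for the function whose supremum is $c_p$. Then
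$$s^{p-1}(1-s)\le h_p(s)\le(1-s)^{1/2}.$$
Hence $\frac14\le c_p\le1$, and $c_p\to1$ as $p\to1$. The supremum is attained at some $s_*\in(0,15/16]$.

Let $\theta\ne0$, $x=T_w\theta$ and $s=\|x\|_p$. The penalty has infinite slope at the boundary, so $s<1$. Stationarity gives
$$|\theta_i|=|x_i|+\lambda|x_i|^{p-1},\qquad\lambda=w(1-s^p)^{-1/q},\tag{14}$$
with matching signs. On the support, put $r_i=\lambda|x_i|^{p-2}$ and $\omega_i=|x_i|^p/s^p$. Jensen's inequality gives $1\ge\|\theta\|_p\ge s(1+\sum_i\omega_ir_i)$. Therefore
$$\|\theta-x\|_2^2=\lambda s^p\sum_i\omega_ir_i\le wh_p(s).\tag{15}$$
Also $\|\theta-x\|_2\le\|\theta\|_2\le1$. This proves the upper bound.

For $\theta=e_1$, equation (14) gives $1-s\ge ws$, so $F_p(w)\ge(w/(1+w))^2$.

Next let $\theta$ have $j$ entries equal to $j^{-1/p}$, and set $w_j=j^{1-2/p}(1-s_*)^2/c_p$. By (14), $T_{w_j}\theta=s_*\theta$, with squared error $c_pw_j$. We have $w_1\ge1/256$ and $w_j\downarrow0$. Given $w\le1/256$, choose $j$ with $w_{j+1}<w\le w_j$. Then $1/(j+1)\le256w$, and (2) gives
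$$F_p(w)\ge(w/w_j)^2c_pw_j\ge\frac j{j+1}\,c_pw\ge c_pw(1-256w).$$

Finally, let $p\to1$ and $w\to w_0$. If $1-s^p\le q^{-2}$, then (15) is at most $w/q$. Otherwise (14) gives $|\theta_i-x_i|\le\min(|\theta_i|,q^{2/q}w)$. Hence $\limsup F_p(w)\le G_1(w_0)$.

For the reverse inequality, take a maximizer $\theta$ for $G_1(w_0)$. In each coordinate, either $|x_i|\le1/q$ or $|\theta_i-x_i|\ge wq^{1-p}$. Since $q^{1-p}\to1$, the claim follows. ∎

### A.2 Proof of Lemma 2

Write
$$\Lambda(q)=W/\sigma^{2-p}=t\,\big(e^L\,\mathbb E\min(|Z|/t,1)^q\big)^{1/q}.$$
For fixed $L$, the quantity in parentheses is at least one and is nonincreasing in $q$. Hence
$$t\le\Lambda(q)\le\Lambda(\bar q)\le e^{L/\bar q}\|Z\|_{\bar q}.$$
If $q\ge2L$, both ends are asymptotic to $\sqrt{2L}$, because $\|Z\|_r\sim\sqrt{r/e}$. If $q$ is bounded, the truncation is negligible. If $q\to\infty$ with $q\le2L$, then $h=(1-\varepsilon)\sqrt q$ is eventually at most $t$, and
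$$\|\min(|Z|,t)\|_q\ge h\,\mathbb P(|Z|>h)^{1/q}\ge(1-\varepsilon-o(1))\sqrt{q/e}.$$
Every sequence has a subsequence of one of these types, which proves the uniform asymptotic formula.

If $a<\infty$, then $L/q\to a$ and $t^{p-1}\to1$. Substitution gives $\Lambda/t^{2-p}\to\gamma(a)$. If $a=\infty$, then $\Lambda/t^{2-p}\gtrsim e^{L/q}\sqrt{q/L}\to\infty$. ∎

### A.3 Proof of Lemma 3

We have $\mathcal M\le1$, which is the upper bound when $u\ge1$. At unit noise, soft thresholding at level $t$ has risk at most $\mathbb E(|Z|-t)_+^2+\min(m^2,1+t^2)$ at mean $m$ [6, Chapter 8]. For $u<1$, inequality (3) and $G_p(u)\ge u^{2-p}/2$ therefore give
$$\mathcal M\le2t^{-2}\sigma^{2-p}+(1+t^{-2})G_p(u)\le(1+5t^{-2})G_p(u).$$

For the lower bound, monotonicity in $\sigma$ lets us assume $\sigma\le1$. Multiply a maximizer for $G_p(u)$ by $1-\varepsilon$. Place its $\lceil k\rceil\le2\nu$ nonzero entries independently and uniformly in disjoint blocks of size $\lfloor e^L/2\rfloor$.

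A block with spike height $h$ has Bayes risk $h^2(1-\mathbb EP_*)$, where $P_*$ is the posterior probability of the true location. This probability is at most the reciprocal of that observation's rank in its block. The rank diverges in probability, uniformly over blocks, because $h\le(1-\varepsilon)u$ while the number of noise entries above $(1-\varepsilon/2)u$ diverges. Hence $\mathcal M\ge((1-\varepsilon)^2-o(1))G_p(u)$. ∎

### A.4 Proof of Lemma 4

For $p_0=0$, the map $\psi$ is hard thresholding at $\tau=\sqrt{2\lambda}$. Let $\Theta=0$ with probability $\tau$, and let $\Theta=1$ otherwise. Then $\mathbb P(X=0)\le2\tau\phi(0)<\tau$. At mean $m$, the risk minus one is
$$\int_{-\tau}^\tau(2my-y^2)\phi(y-m)\,dy=\tfrac23(2m^2-1)\phi(m)\tau^3+O(\tau^4).$$
Its average over $\Theta$ is positive for small $\tau$.

Now write $p=p_0\in(0,1)$, and define
$$A(m)=\mathbb E|m+Z|^p-|m|^p,\qquad B(m)=p\,\mathbb E\big[Z\operatorname{sign}(m+Z)|m+Z|^{p-1}\big].$$
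We have $0<B(0)=pA(0)<A(0)$. As $m\to\infty$, Taylor expansion on $\{|Z|\le m/2\}$ gives
$$B(m)\sim2A(m)\sim p(p-1)m^{p-2}.$$
So $B(m)<A(m)<0$ for large $m$. A suitable law on $\{0,m\}$ therefore has $\mathbb EB(\Theta)<0<\mathbb EA(\Theta)$.

Comparing $\psi(y)$ with $y$ gives $|y-\psi(y)|\le2\lambda|y|^{p-1}$. For $y\ne0$, stationarity gives $(y-\psi(y))/\lambda\to p\operatorname{sign}(y)|y|^{p-1}$ as $\lambda\downarrow0$. By dominated convergence,
$$\mathbb E|X|^p-\mathbb E|\Theta|^p\to\mathbb EA(\Theta),\qquad\mathbb E(X-\Theta)^2\ge1-2\lambda\,\mathbb EB(\Theta)+o(\lambda).$$
Any sufficiently small $\lambda$ works. ∎

### A.5 Proof of Lemma 5

The definition of $\mu$ gives $D_1(h)=h^2/2-h+\mu h^p\ge0$, with $D_1(\kappa)=D_1'(\kappa)=0$. Part 2 follows at once. Since $D_1''\le1$, we also have $D_1(h)\le\frac12(h-\kappa)^2$.

For $h\ge\kappa$, we have $D_1''(h)\ge1-p/2\ge\frac12$. Thus
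$$0\le h-\kappa^{1-p/2}h^{p/2}\le h-\kappa\le2\sqrt{D_1(h)}.$$
For $h=\kappa s$ with $0\le s\le1$,
$$D_1(h)=\kappa(1-p)s^p\int_s^1r^{-p}(1-r)\,dr\ge\tfrac14\kappa^2s^p(1-s)^2.$$
In this range $|h-\kappa^{1-p/2}h^{p/2}|\le\kappa s^{p/2}(1-s)$, which completes part 1.

For part 3, put $r=|x-y|$. Comparison with zero gives $D_y(x)\ge(r^2-y^2)/2$. If $r>1$, move $x$ towards $y$ by $h=\kappa+r-1$. Subadditivity of $|\cdot|^p$ gives
$$D_y(x)\ge rh-\tfrac12h^2-\mu h^p=(r-1)h-D_1(h)\ge\tfrac12(r-1)^2.$$
These two bounds prove part 3. ∎
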